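\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Density of braid group representations\\ for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We take any non-trivial irreducible representation of any simple Lie algebra and show that the associated unitary representations of the braid groups are dense, after splitting them by the symmetries of the Dynkin diagram. This holds at each sufficiently large level, for all sufficiently large numbers of strings.
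\end{abstract}

\noindent\emph{Key words:} braid group, invariant tensors, fusion category

\section{Introduction}
In this paper we determine the closed images of the braid groups in the unitary representations that come from a quantum group at a root of unity. \citet{FLW} solved this problem for the vector representation of $\fsl(N)$, and \citet{LRW} treated the vector representations of the orthogonal and symplectic Lie algebras. Zariski closures at other values of $q$ are found in \citet{Kup} for the Jones representations and in \citet{Mar1,Mar2} for the generic Hecke and Birman--Murakami--Wenzl algebras. In these cases a generator of the braid group has two or three eigenvalues. For the exceptional Lie algebras \citet{Row} shows that the images are infinite unless the category is weakly integral. As far as we know, density has remained open for the exceptional Lie algebras and for general highest weights. Even irreducibility is a difficulty: at generic $q$ the braids span the centraliser algebra for the modules studied by \citet{LZ}, but they do not in general.

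Fix a simple Lie algebra and a dominant weight $\lambda\ne0$. At level $k$ the braid group $B_n$ acts on the spaces $H_\mu(n)=\Hom(V_\lambda^{\otimes n},V_\mu)^*$ of the fusion category. The diagram automorphisms which fix $\lambda$ and $\mu$ commute with this action, and we call their multiplicity spaces blocks. Our main result is that these are the only obstruction. There is a $k_0$ such that, for every $k\ge k_0$ and every $n\ge n_0(k)$, the closure of the image of $B_n$ contains the product of the special unitary groups of all the blocks. If no non-trivial diagram automorphism fixes $\lambda$, as in types $B$, $C$, $G_2$, $F_4$, $E_7$ and $E_8$, then the blocks are the spaces $H_\mu(n)$ themselves. For fixed $\mu$ we also prove density with the limits taken in the other order, and this gives Zariski density at generic $q$.

We do not make $k_0$ and $n_0$ explicit, so for the vector representations the earlier results are sharper. In general $n_0$ has to grow with $k$; see Remark \ref{small}.

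The paper is arranged as follows. In \S\ref{fusion} we recall the fusion categories. In \S\ref{tangles} we show that they have generators of size independent of the level, and deduce which invariant tensors are given by tangles. In \S\ref{states} we show that a state which is invariant under braids is locally close to the Markov trace. In \S\ref{braids} we use this to replace tangles by braids. In \S\ref{density} we apply these results to the direct sum of two copies of the Lie algebra and obtain density.

\section{Fusion categories}\label{fusion}
In this section we fix notation and state the facts we use about quantum groups.

Let $\fs$ be a simple complex Lie algebra. Until \S\ref{density}, $\fg$ is either $\fs$ or $\fs\oplus\fs$, and $\lambda$ is a dominant weight which is non-zero on each simple factor. The invariant form is normalised so that long roots have squared length $2$. The coordinates of a weight $\mu$ in the basis of fundamental weights $\omega_j$ are written $\mu_j$. Let $h$ be the dual Coxeter number and $r\in\{1,2,3\}$ the ratio of the squared root lengths. For a positive integer $k$ let $U$ be the quantum group with divided powers at $q=\exp(\pi i/r(k+h))$. A dominant weight is in the alcove if its inner product with the highest root of each factor is at most $k$.

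The following facts are in \citet{AP}. For $\mu$ in the alcove the Weyl module $V_\mu$, with highest weight vector $v_\mu$, is simple and tilting. Tensor products of these modules are tilting, and the spaces of homomorphisms between them have the same dimensions as for $\fg$. If $\mu+\nu$ is in the alcove then $V_{\mu+\nu}$ is a direct summand of $V_\mu\otimes V_\nu$; we call it the top summand. The quotient $\cC$ of the category of tilting modules by the negligible morphisms is a semisimple ribbon category whose simple objects are the $V_\mu$ with $\mu$ in the alcove. The twists are
\begin{equation}\label{twist}
\theta_\mu=\exp\left(\frac{\pi i(\mu,\mu+2\rho)}{k+h}\right).
\end{equation}
By \citet{Wen} and \citet{Xu}, $\cC$ is a $C^*$-category in which the braiding $c$ is unitary and the categorical trace is positive. A fixed tensor product decomposes as it does for $\fg$ once $k$ is large. Also, for fixed $\mu\ne0$ and large $k$, $\theta_\mu$ is close to $1$ but is not equal to $1$.

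Put $V=V_\lambda$ and let $\Gamma$ be the group of automorphisms of the Dynkin diagram which fix $\lambda$. An element $\gamma\in\Gamma$ maps $V_\mu$ to $V_{\gamma\mu}$ by $uv_\mu\mapsto\gamma(u)v_{\gamma\mu}$. So $\tG=U(1)\times\Gamma$ acts on $V$, the first factor acting by scalars. A \emph{word} is a tensor product of copies of $V$ and $V^*$. An oriented framed tangle gives a morphism between words \citep{RT}. This commutes with $\tG$, because diagram automorphisms preserve the $R$-matrix and the pivotal element. They also preserve negligible morphisms, so $\tG$ acts on $I(W)=\Hom_\cC(\one,W)$ for every word $W$.

\begin{defn}
Put $Z_n=\End_\cC(V^{\otimes n})$ and $H_\mu(n)=\Hom_\cC(V_\mu,V^{\otimes n})$, and let $\Gamma_\mu$ be the stabiliser of $\mu$ in $\Gamma$. The \emph{blocks} of $\mu$ are the non-zero spaces $\Hom_{\Gamma_\mu}(\chi,H_\mu(n))$, where $\chi$ is an irreducible representation of $\Gamma_\mu$. When we speak of all the blocks we take one $\mu$ from each orbit of $\Gamma$.
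\end{defn}

Since $Z_n=\bigoplus_\mu\End H_\mu(n)$, the fixed subalgebra $Z_n^\Gamma$ is the direct sum of the endomorphism algebras of all the blocks.

The Weyl modules, the action of $\tG$ and the tangle operators are defined over $\bC[z,z^{-1}]$, where $z$ is a fixed fractional power of $q$. Different levels give different values of $z$. The value $z=1$ gives the symmetric $C^*$-category of representations of $\fg$. We call this level $\infty$ and use the same notation for it. Choose an orthonormal basis $\{x_a\}$ of $\fg$ which acts by Hermitian operators and put $\Omega=\sum_ax_a\otimes x_a\in\End(V\otimes V)$. At $z=1$ the braiding $\sigma=c_{V,V}$ becomes the flip and $(\sigma^2-1)/(z-1)$ becomes a non-zero multiple of $\Omega$.

\section{Tangles}\label{tangles}
In this section we find the subspace $T(W)\subset I(W)^{\tG}$ spanned by tangles. We begin at level $\infty$, then take one word at a time, and finally all words together.

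\begin{lem}\label{fft}
At level $\infty$ the space $I(W)^{\tG}$ is spanned by the tensors obtained from copies of $\Omega$ and of the identity by tensor products, permutations and contractions.
\end{lem}
\begin{proof}
By \citet{Sch}, a family of subspaces of the mixed tensor powers of a finite dimensional Hilbert space which contains the identity and is closed under these operations and under adjoints is the family of invariants of its stabiliser in the unitary group. So we have to find the unitary operators $g$ such that $g\otimes g$ commutes with $\Omega$. The compact group of $\fg$ and the group $\tG$ have this property. Conversely such a $g$ normalises the span of the $x_a$, which is $\fg$, and so it normalises the compact form. After multiplying by an element of the compact group we can assume that $g$ induces a diagram automorphism. This fixes the isomorphism class of $V$ and so lies in $\Gamma$. Then $g\in\tG$ by Schur's lemma.
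\end{proof}

\begin{lem}\label{oneword}
For each word $W$ we have $T(W)=I(W)^{\tG}$ for all sufficiently large $k$.
\end{lem}
\begin{proof}
Let $S_z$ be the space of vectors of weight zero in $W$ which are fixed by $\tG$ and killed by the generators $E_j$. These are linear equations over $\bC[z,z^{-1}]$, so $\dim S_z\le\dim S_1$ for all but finitely many $z$.

Let $d$ be the dimension of the span of the tangles over $\bC(z)$. The values at $z=1$ of those elements of this span which are regular there form a space of dimension $d$. As $W$ varies these spaces are closed under tensor products, permutations and contractions, and they contain the identity and $\Omega$. So $d\ge\dim S_1$ by Lemma \ref{fft}. For all but finitely many $z$ the tangles span a subspace of $S_z$ of dimension at least $d$, and so they span $S_z$. Finally $S_z$ contains $\Hom_U(\one,W)^{\tG}$, which maps onto $I(W)^{\tG}$ by averaging.
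\end{proof}

To remove the dependence on $W$ we use the standard description of an intertwiner by its leading term; compare \citet{EV}. Let $X$ be a tensor product of modules in the alcove, and let $b$ be such that each $e_j^{b+1}$ kills the corresponding $\fg$-module.

\begin{lem}\label{stable}
Let $\varpi$ be a positive multiple of $\omega_j$. Let $\mu,\nu$ be dominant, with $\mu+\varpi$ and $\nu+\varpi$ in the alcove and $\mu_j\ge b$. Let $\iota\colon V_{\nu+\varpi}\to V_\varpi\otimes V_\nu$ and $p\colon V_\varpi\otimes V_\mu\to V_{\mu+\varpi}$ be the inclusion and projection of the top summands. Then $f\mapsto(p\otimes1)(1\otimes f)\iota$ is a bijection
\[ \Hom_U(V_\nu,V_\mu\otimes X)\to\Hom_U(V_{\nu+\varpi},V_{\mu+\varpi}\otimes X). \]
\end{lem}
\begin{proof}
Write $f(v_\nu)$ as $v_\mu\otimes x$ plus terms of lower weight in the first factor. If $f\ne0$ then $x\ne0$. To see this, take a non-zero component of $f(v_\nu)$ of maximal weight in the first factor. Its first factor is killed by all the divided powers of the $E_i$, so it has weight $\mu$ because $V_\mu$ is simple. The image of $f$ has the same leading term $x$, and so the map is injective.

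By \citet{PRV} the multiplicity of $V_\nu$ in $V_\mu\otimes X$ for $\fg$ is the dimension of the space of $x\in X$ of weight $\nu-\mu$ such that $e_i^{\mu_i+1}x=0$ for all $i$. Adding $\varpi$ to $\mu$ and $\nu$ changes only the condition for $i=j$, which is vacuous. So the two spaces have the same dimension.
\end{proof}

\begin{prop}\label{generators}
There is an $L$ with the following property for all sufficiently large $k$. Let $\cD$ be the linear monoidal subcategory of $\cC$ generated by all morphisms between words of length at most $L$. Then $\cD$ contains $I(W)$ for every word $W$.
\end{prop}
\begin{proof}
We take $L\ge2$, so $\cD$ contains the braiding and the duality maps. It is closed under adjoints. We adjoin the images of its projections as objects. Say that a pair of objects of $\cD$ is \emph{full} if every morphism between them in $\cC$ lies in $\cD$.

Let $\Lambda$ be the lattice generated by $\lambda$ and the roots. All weights in this proof are dominant, lie in $\Lambda$ and lie in the alcove. Let $N$ be the index of the root lattice in the weight lattice and put $\varpi_j=N\omega_j$. Each $\mu$ is uniquely $\mu^0+\sum_jn_j\varpi_j$ with $0\le\mu^0_j<N$. At level $\infty$, $V$ is a faithful representation of the compact group with weight lattice $\Lambda$. So each of the finitely many $V_{\mu^0}$ and $V_{\varpi_j}$ is a summand of a word which does not depend on $k$. We fix these summands, using the empty word for $V_0$, and take $L$ large enough for them to be in $\cD$. Let $D_\mu$ be the top summand of
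\[ \Bigl(\bigotimes_jV_{\varpi_j}^{\otimes n_j}\Bigr)\otimes V_{\mu^0}. \]
The order of the factors does not matter since $\cD$ is braided. Put $Y_i=V_{\varpi_i}\otimes V_{\varpi_i}^*$ and choose $b$ as above for the modules $V$, $V^*$ and $Y_i$. We claim that
\begin{enumerate}
\item $D_\mu$ is an object of $\cD$, and each pair $(D_\mu,D_\mu\otimes Y_i)$ is full;
\item the pair $(D_\nu,D_\mu\otimes X)$ is full for $X=V$ and $X=V^*$.
\end{enumerate}
In the second claim we can assume that $\nu-\mu$ is a weight of $X$, so $|\nu_j-\mu_j|\le b$ for all $j$. There are finitely many cases in which all $\mu_j<N+b$. They involve words of bounded length, and we choose $L$ so that they hold.

We prove the first claim by induction on $\sum\mu_j$. Suppose $\mu_j\ge N+b$ and put $\mu'=\mu-\varpi_j$. By the inductive hypothesis, duality and braiding, $\cD$ contains all endomorphisms of $V_{\varpi_j}\otimes D_{\mu'}$. In particular it contains the projection onto $D_\mu$. By Lemma \ref{stable} every morphism $D_\mu\to D_\mu\otimes Y_i$ is built from this projection and a morphism $D_{\mu'}\to D_{\mu'}\otimes Y_i$, so it lies in $\cD$.

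The second claim follows by the same induction. If $\mu_j\ge N+b$ then $\nu_j\ge N$, and Lemma \ref{stable} reduces the claim for $(\nu,\mu)$ to the claim for $(\nu-\varpi_j,\mu-\varpi_j)$.

By the second claim and induction on the length of $W$, the identity of $W$ is a sum of terms $ww^*$ with $w\colon D_\nu\to W$ in $\cD$. The morphisms $w$ with $\nu=0$ span $I(W)$.
\end{proof}

\begin{prop}\label{allwords}
For all sufficiently large $k$ we have $T(W)=I(W)^{\tG}$ for every word $W$. In particular $Z_n^\Gamma$ is spanned by tangles for every $n$.
\end{prop}
\begin{proof}
Express an element of $I(W)$ in terms of the generators of Proposition \ref{generators}. Bend all the legs of each generator upwards and use the braiding to pull it to the bottom of the diagram. This shows that $I(W)$ is spanned by the images under tangles of spaces $I(W_1)\otimes\dots\otimes I(W_s)$, where the $W_i$ have length at most $2L$. By averaging, $I(W)^{\tG}$ is spanned by the images of the $\tG$-invariants of these spaces.

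Each $I(W_i)$ is a sum of irreducible representations of $\tG$ on which $U(1)$ has weight between $-2L$ and $2L$. Let $R$ be the sum of this finite set of representations. By Hilbert's finiteness theorem and Weyl's polarisation theorem \citep{Weyl}, there is an $s_0$ such that the invariants of any $R^{\otimes s}$ are spanned by permutations of tensor products of invariants with at most $s_0$ factors. The number $s_0$ does not depend on $k$. Permutations of the factors $I(W_i)$ are given by braids, since $c(w\otimes w')=w'\otimes w$ for morphisms $w,w'$ from $\one$. So it is enough to have the result for the words of length at most $2Ls_0$, and this is Lemma \ref{oneword}.
\end{proof}

\section{Invariant states}\label{states}
In this section we show that, for large $n$, no subrepresentation of $B_n$ is killed by a given non-zero projection on the first few strings. The argument is in the spirit of the de Finetti theorem. There is a different theorem of this type for braids in \citet{GK}. What matters here is that the twists leave only one possible limit.

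Let $k$ be finite and so large that $\theta_X\ne1$ for every simple summand $X\not\cong\one$ of $V^*\otimes V$. Write $\tr$ for the categorical trace on $Z_m$, normalised by $\tr(1)=1$. A state on $Z_n$ is called invariant if it is invariant under conjugation by $B_n$.

\begin{prop}\label{finetti}
For each $x\in Z_m$ there is a constant $C$ such that, for every $n\ge m$ and every invariant state $\phi$ on $Z_n$,
\[ |\phi(x\otimes1)-\tr(x)|\le Cn^{-1/2}. \]
\end{prop}
\begin{proof}
We can assume that $n$ is large. Let $X\not\cong\one$ be simple and let $t\colon V\to V\otimes X$ be an isometry. Define isometries $u_i^\pm\colon V^{\otimes n}\to V^{\otimes n}\otimes X$ by applying $t$ to the $i$-th string and then carrying $X$ to the right hand end, using $c_{X,V}$ for $u_i^+$ and $c_{V,X}^{-1}$ for $u_i^-$. For any $s\colon Y\to Y\otimes X$ and any $Y'$, naturality gives
\begin{equation}\label{slide}
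(1\otimes c_{X,Y'})(s\otimes1)=(c_{Y,Y'}^{-1}\otimes1)(1\otimes s)c_{Y,Y'},
\end{equation}
and the same holds for the reversed braiding. Take $Y'$ to be the strings between $i$ and $j$. It follows that for $i<j$ the element $(u_i^\pm)^*u_j^\pm$ is conjugate by a braid to $(u_{j-1}^\pm)^*u_j^\pm$. Hence it is conjugate to $K^\pm\otimes1$, where
\[ K^+=(t^*\otimes1)(1\otimes c_{X,V}^{-1}t),\qquad K^-=(t^*\otimes1)(1\otimes c_{V,X}t). \]
The ribbon identity gives $c_{X,V}c_{V,X}t=\theta_X^{-1}t$, and so $K^-=\theta_X^{-1}K^+$.

Let $\kappa$ be either of the numbers $\kappa^\pm=\phi(K^\pm\otimes1)$, so $|\kappa|\le1$. The $n\times n$ matrix with $1$ on the diagonal, $\kappa$ above it and $\bar\kappa$ below it is a Gram matrix, so it is positive semidefinite. Testing it on the constant vector and on the vectors $(e^{\pm2\pi ij/n})_j$ gives
\[ 1+(n-1)\operatorname{Re}\kappa\ge0,\qquad 1-\operatorname{Re}\kappa\ge\cot(\pi/n)\,|\operatorname{Im}\kappa|. \]
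So both $\kappa^+$ and $\theta_X^{-1}\kappa^+$ are within $O(1/n)$ of the non-negative real axis. Since $\theta_X\ne1$, this gives $\kappa^+=O(1/n)$. Therefore the average $u$ of $u_m^+,\dots,u_n^+$ satisfies
\begin{equation}\label{mean}
\phi(u^*u)=O(1/n).
\end{equation}

Now we use induction on $m$, the case $m=0$ being trivial. Put $Y=V^{\otimes(m-1)}$. By duality and semisimplicity $Z_m$ is spanned by the elements
\[ x=(s^*\otimes1)(1\otimes c_{X,V}^{-1}t), \]
where $X$ is simple, $s\colon Y\to Y\otimes X$, and $t\colon V\to V\otimes X$ is an isometry. If $X=\one$ then $x\in Z_{m-1}\otimes1$ and the inductive hypothesis applies. Otherwise $\tr(x)=0$, because closing the last string gives a morphism $\one\to X$. Let $a\colon V^{\otimes n}\to V^{\otimes n}\otimes X$ apply $s$ to the first $m-1$ strings and carry $X$ to the right using $c_{X,V}$. Then $x\otimes1=a^*u_m^+$, and by \eqref{slide} this is conjugate by a braid to $a^*u_j^+$ for every $j\ge m$. So $\phi(x\otimes1)=\phi(a^*u)$, which is $O(n^{-1/2})$ by \eqref{mean} and the Cauchy--Schwarz inequality.
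\end{proof}

\begin{cor}\label{faithful}
Let $x\in Z_m$ be a non-zero projection. For all sufficiently large $n$ and all $\mu$, no non-zero $B_n$-invariant subspace of $H_\mu(n)$ is killed by $x\otimes1$.
\end{cor}
\begin{proof}
The normalised trace of the compression to such a subspace is an invariant state, and $\tr(x)>0$.
\end{proof}

At level $\infty$ all twists are trivial, and we have to fix $\mu$ instead.

\begin{prop}\label{classical}
At level $\infty$, fix $\mu$ and a non-zero projection $x\in Z_m$. For all sufficiently large $n$, no non-zero subspace of $H_\mu(n)$ which is invariant under permutations and under $\Omega\otimes1$ is killed by $x\otimes1$.
\end{prop}
\begin{proof}
Suppose there are such subspaces $M_n$ for infinitely many $n$. Let $\delta_n$ be the projection onto $M_n\otimes V_\mu\subset V^{\otimes n}$ divided by its rank. It commutes with permutations and with $\Omega\otimes1$. Pass to a subsequence along which the restrictions of these states to each $\End_\bC(V^{\otimes j})$ converge. By \citet{Sto} a symmetric state on an infinite tensor power is a mixture of product states. So the limits are $\int\delta^{\otimes j}\,dP(\delta)$ for a probability measure $P$ on the density matrices of $V$.

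Write $\operatorname{Tr}$ for the matrix trace. Computing the Casimir operator on $V^{\otimes n}$ gives
\[ n(\lambda,\lambda+2\rho)+n(n-1)\operatorname{Tr}\bigl(\delta_n(\Omega\otimes1)\bigr)=(\mu,\mu+2\rho). \]
So $\int\sum_a\operatorname{Tr}(\delta x_a)^2\,dP=0$. We also have $\int[\Omega,\delta\otimes\delta]\otimes\delta^{\otimes j}\,dP=0$ for all $j$. So, for almost every $\delta$, we have $\operatorname{Tr}(\delta y)=0$ for all $y\in\fg$, and $\Omega$ commutes with $\delta\otimes\delta$.

We show that such a $\delta$ is invertible. Let $S$ be its image, so $\Omega$ preserves $S\otimes S$. Let $\fp\subset\fg$ be the stabiliser of $S$. Its orthogonal $\fp^\perp$ for the invariant bilinear form is spanned by the elements $\sum_a\xi(x_as)x_a$, where $s\in S$ and $\xi\in V^*$ vanishes on $S$. Each of these kills $S$. So for $y\in\fp^\perp$ we have
\[ 0=\operatorname{Tr}(\delta[y,y^*])=\operatorname{Tr}(y^*\delta y). \]
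Hence $y^*$ kills $S$ and lies in $\fp$. Then $(y,y^*)=0$ and so $y=0$. Thus $\fp=\fg$ and $S=V$.

It follows that $\int\operatorname{Tr}(\delta^{\otimes m}x)\,dP>0$. This is a contradiction, since $\operatorname{Tr}(\delta_n(x\otimes1))=0$ for each $n$.
\end{proof}

\section{Braid algebras}\label{braids}
In this section we compare the span of the braids with the span of the tangles. The level is either sufficiently large or $\infty$.

\begin{defn}
For finite $k$ let $A_n\subset Z_n^\Gamma$ be the span of the image of $B_n$. At level $\infty$ let $A_n$ be the subalgebra generated by the permutations and $\Omega\otimes1$.
\end{defn}

These are $*$-algebras and $A_m\otimes A_n\subset A_{m+n}$. The algebra $Z_n^\Gamma$ is spanned by the elements obtained from the algebras $A_{j+n}$ by closing the first $j$ strings. At level $\infty$ this is Lemma \ref{fft}. For finite $k$ it follows from Proposition \ref{allwords} and Alexander's argument: rotate the crossings of a tangle so that both strands point upwards, and then pull each downward arc over the diagram to the left.

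The next two lemmas provide a substitute for the Jones projection, which closes a string without leaving the tower of algebras.

\begin{lem}\label{vacuum}
For some $m>0$ there is an isometry $v\colon\one\to V^{\otimes m}$ such that $e=vv^*$ lies in $A_m$.
\end{lem}
\begin{proof}
Put $l=\dim V$ and $I=I(V^{\otimes l})$. Then $d=\dim I>0$, because the determinant is an invariant of $\fg$. The projection $p$ onto the trivial isotypic component of $V^{\otimes l}$ lies in $A_l$. Indeed it is a spectral projection of the full twist by \eqref{twist}, or at level $\infty$ of the Casimir operator. Braiding $d$ bundles of $l$ strings permutes the factors of $I^{\otimes d}\subset I(V^{\otimes ld})$. Multiplying $p^{\otimes d}$ by the antisymmetriser gives the projection onto the line $\Lambda^dI$.
\end{proof}

\begin{lem}\label{borrow}
For every $\tau\in Z_j^\Gamma$ there is an $s$ such that $e^{\otimes s}\otimes\tau\in A_{sm+j}$.
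\end{lem}
\begin{proof}
Let $A_j'$ be the set of $\tau\in Z_j$ for which this holds for some $s$, and hence for all larger $s$. It is an algebra which contains $A_j$. If $\tau\in A_j'$ then $1\otimes\tau\in A_{j+1}'$, since $e^{\otimes s}\otimes1\otimes\tau$ is conjugate by a braid to $1\otimes e^{\otimes s}\otimes\tau$.

Let $\tau\in A_{j+1}'$ and let $\tau'\in Z_j$ be obtained by closing its first string. By duality $v$ corresponds to a morphism $V^*\to V^{\otimes(m-1)}$, which is a multiple of an isometry because $V^*$ is simple. So
\[ (e\otimes1^{\otimes j})(1^{\otimes(m-1)}\otimes\tau)(e\otimes1^{\otimes j}) \]
is a non-zero multiple of $e\otimes\tau'$. It lies in $A_{m+j}'$, and so $\tau'\in A_j'$. Thus $A_j'$ contains a spanning set of $Z_j^\Gamma$.
\end{proof}

\begin{thm}\label{span}
\begin{enumerate}
\item For each sufficiently large $k$ we have $A_n=Z_n^\Gamma$ for all sufficiently large $n$.
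\item Fix $\mu$. For each sufficiently large $n$, the image of $A_n$ in $\End H_\mu(n)$ is the commutant of $\Gamma_\mu$, at level $\infty$ and at all sufficiently large levels.
\end{enumerate}
\end{thm}
\begin{proof}
For the first part, let $s(j)$ be the least $s\ge0$ such that $e^{\otimes s}\otimes Z_j^\Gamma\subset A_{sm+j}$. This is finite by Lemma \ref{borrow}. By Corollary \ref{faithful} there is a $j_0$ such that, for $j\ge j_0$, the element $e\otimes1$ is non-zero on every simple $A_j$-module. Since $A_j$ is semisimple, the ideal generated by $e\otimes1$ contains $1$. For $\tau\in Z_j^\Gamma$ we have $(e\otimes1)\tau(e\otimes1)=e\otimes\tau'$, and $\tau'\in Z_{j-m}^\Gamma$ because $\Gamma$ fixes $e$ and $\tau$. Hence
\begin{equation}\label{reduce}
Z_j^\Gamma=A_j\,(e\otimes Z_{j-m}^\Gamma)\,A_j\qquad\text{for $j\ge j_0$.}
\end{equation}
Tensoring with a power of $e$ gives $s(j)\le\max(0,s(j-m)-1)$ for $j\ge j_0$. So $s(j)=0$ for all large $j$.

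For the second part at level $\infty$, use the same argument with each $Z_j$ taken modulo the annihilator of $H_\mu(j)$, and with Proposition \ref{classical} in place of Corollary \ref{faithful}. This is legitimate because if $\tau$ kills $H_\mu(j)$ then $e\otimes\tau=(v\otimes1)\tau(v^*\otimes1)$ kills $H_\mu(m+j)$.

Now fix such an $n$ and work over the local ring of $\bC[z]$ at $z=1$. The highest weight vectors of weight $\mu$ in $V^{\otimes n}$ form a free module whose fibre at $z=1$ is the classical space, since the generic and classical multiplicities agree. The same is then true of the commutant of the finite group $\Gamma_\mu$. By Nakayama's lemma this commutant is generated by the $\sigma_i$ and $(\sigma_1^2-1)/(z-1)$. So finitely many braids span it over $\bC(z)$, and they span it at all but finitely many values of $z$.
\end{proof}

\section{Density}\label{density}
In this section $\fg=\fs$ is simple. We pass from irreducibility to density by a form of Larsen's alternative \citep{Katz}, and we exclude finite groups by the commutator estimate of Bieberbach and Frobenius. The idea of recognising a symmetric square as the braid algebra of another Lie algebra appears, for the Temperley--Lieb algebra, in \citet{LR}.

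\begin{lem}\label{larsen}
Let a group $G$ act unitarily on finite dimensional spaces $M_1,\dots,M_p$, and put $A=\bigoplus_i\End M_i$. Suppose that the elements $g\otimes g$ span the subalgebra of $A\otimes A$ fixed by the flip. Suppose also that some $g_0\in G$ satisfies $\|g_0-1\|<1/2$ in the operator norm and is not a scalar on any $M_i$. Then the closure of the image of $G$ contains $\prod_iSU(M_i)$.
\end{lem}
\begin{proof}
Note that $\dim M_i\ge2$. The commutant of $G$ on $M_i\otimes M_j$ has dimension $2$ if $i=j$ and dimension $1$ otherwise. This is also the dimension of $\Hom_G(\End M_i,\End M_j)$. So the $\fsl(M_i)$ are non-trivial, irreducible and pairwise inequivalent. The complexified Lie algebra of the closure is a subrepresentation of $A$. So for each $i$ either it contains $\fsl(M_i)$, or the image of $G$ in $PU(M_i)$ is finite.

Assume the second case. In the group generated by the unit scalars and the image of $G$ on $M_i$, choose a non-scalar element $g$ with $\|g-1\|$ minimal. Then $\|g-1\|<1/2$. If $g'$ is conjugate to $g$ then $\|gg'-g'g\|\le2\|g-1\|^2<\|g-1\|$. So their commutator is a scalar, and this scalar is $1$ because $g$ has non-zero trace. Thus the conjugates of $g$ commute. Their traceless parts span $\fsl(M_i)$ by irreducibility, which is a contradiction.
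\end{proof}

\begin{thm}\label{main}
Let $\fs$ be any simple Lie algebra and $\lambda$ any non-zero dominant weight.
\begin{enumerate}
\item There is a $k_0$ such that, for every $k\ge k_0$ and all sufficiently large $n$, the closure of the image of $B_n$ on the sum of all the blocks contains the product of their special unitary groups.
\item Fix $\mu$. There is an $n_1$ such that, for every $n\ge n_1$ and all sufficiently large $k$, the same holds for the sum of the blocks of $\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
Apply Theorem \ref{span} to $\fs\oplus\fs$ and the weight $(\lambda,\lambda)$. The centraliser algebra is $Z_n\otimes Z_n$ and a braid $g$ acts as $g\otimes g$. The group of diagram automorphisms which fix $(\lambda,\lambda)$ is the wreath product $\Gamma\wr S_2$. Its fixed subalgebra is the part of $Z_n^\Gamma\otimes Z_n^\Gamma$ fixed by the flip. This gives the first hypothesis of Lemma \ref{larsen} in the first case. In the second case use the weight $(\mu,\mu)$, whose stabiliser is $\Gamma_\mu\wr S_2$.

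For the second hypothesis take $g_0=\sigma_1^2$. Its eigenvalues are $\theta_\nu/\theta_\lambda^2$, where $V_\nu$ runs over the summands of $V\otimes V$. For large $k$ they are all within $1/2$ of $1$. They are not all equal, because $(\nu,\nu+2\rho)$ is strictly largest at $\nu=2\lambda$. In the first case Corollary \ref{faithful} shows that for large $n$ every eigenvalue occurs on every block. In the second case Proposition \ref{classical} shows that $\Omega\otimes1$ is not a scalar on any block at level $\infty$. So $\sigma_1^2$ is not a scalar on any block, for all but finitely many values of $z$.
\end{proof}

\begin{cor}
Fix $\mu$ and $n\ge n_1$. Over the field $\bC(z)$ the image of $B_n$ is Zariski dense in the product of the projective linear groups of the blocks of $\mu$.
\end{cor}
\begin{proof}
Otherwise some non-zero regular function on this product vanishes on the image. It specialises to a non-zero function at all but finitely many values of $z$. This contradicts the second part of Theorem \ref{main}, since $PU(d)$ is Zariski dense in $PGL_d(\bC)$.
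\end{proof}

\begin{rem}\label{small}
In the first part of Theorem \ref{main} the bound on $n$ cannot be independent of $k$. Take $\fs=\fsl(4)$ and $\lambda=\omega_1+2\omega_3$, so $\Gamma$ is trivial. For $3\le n\le k/3$ put $\mu=n\lambda-\alpha_1-\alpha_3$. The highest weight vectors of weight $\mu$ are computed in the Levi subalgebra of type $A_1\times A_1$. So $H_\mu(n)$ is the tensor product of two representations of $B_n$ of dimension $n-1$, and the closure of the image does not contain its special unitary group.
\end{rem}

\end{document}
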